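\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\der}{{\rm d}}
\newcommand{\dz}{\wedge}
\newcommand{\Om}{\Omega}
\newcommand{\bOm}{\bar{\Omega}}
\newcommand{\om}{\omega}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bR}{\bar{\mathcal{R}}}
\newcommand{\bS}{\bar{\mathcal{S}}}
\title{Second order ordinary differential equations\\ and\\
a short construction of their Cartan connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short, self-contained proof is given of the theorem that solves the
point equivalence problem for second order ODEs, in the form stated by
Nurowski and Sparling. The Cartan connection is obtained by
differentiating one section of a rank 3 bundle twice with respect to
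$y'$. This section contains two unknown functions. A trace determines
the first, and a single curvature coefficient determines the second.
The same argument gives existence, uniqueness and point invariance.
\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the proof of a classical
result: a second order ODE, considered up to diffeomorphisms of the
$(x,y)$ plane, determines a coframe on an 8-dimensional manifold, and
this coframe decides when two equations are equivalent.

For an equation $y''=Q(x,y,y')$ put $p=y'$ and
$D=\partial_x+p\partial_y+Q\partial_p$. The structure equations of the
coframe are governed by the two relative invariants
\begin{align*}
w_1&=D^2Q_{pp}-4DQ_{py}-Q_pDQ_{pp}+4Q_pQ_{py}-3Q_yQ_{pp}+6Q_{yy},\\
w_2&=Q_{pppp},
\end{align*}
on which Tresse \cite{Tresse} based his classification. The coframe
goes back to Cartan's paper on projective connections \cite{Cartan24}.
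Nurowski and Sparling \cite[Theorem 2]{NS} obtained it by reading
Cartan's theorem on 3-dimensional CR structures \cite{Cartan32} with
real symbols in place of complex ones, and used it to attach Fefferman
metrics to an ODE. Their theorem thus rests on the calculations of
Cartan's equivalence method.

Several other proofs are available. The equivalence method, with its
successive reductions and prolongation, is applied directly to ODEs in
\cite{BGH,IL,FV}. The result also follows from the general theory of
parabolic geometries \cite{Tanaka,CS}, where the form of the curvature
is found from Lie algebra cohomology. \v{C}ap and Guo \cite{CG} recently
described the associated vector bundle connection by elementary means,
using distinguished connections and their Schouten tensors. The most
direct proof known to us is that of Doubrov and Komrakov
\cite[Theorem 3]{DK}. They take a general
${\bf sl}(3,{\bf R})$-valued 1-form on the jet space, fix the gauge in
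two stages, and work through the entries of the curvature matrix,
solving for the remaining coefficients one after another.

We share their strategy of proving existence and uniqueness in
coordinates, so that invariance needs no separate check. The
simplification is that we do not work through the curvature matrix. The
gauge is fixed by one cube root. Two commutation relations then express
the whole connection through two functions, $k$ and $m$. The condition
that a volume form be parallel gives $k$. A Jacobi identity reduces all
the remaining conditions to the vanishing of one coefficient, and that
coefficient is $Q_y+2k^2-Dk-m$.

The ingredients have a history. Our frame is a variant of Cartan's
natural frame \cite{Cartan24}. Working with a vector bundle is the point
of view of Thomas, developed in \cite{BEG}. Connection coefficients that
are derivatives with respect to velocities are familiar from the
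geometry of paths \cite{Douglas}, and Crampin and Saunders \cite{CrS}
express the normal projective connection in such terms. It is also
standard that a connection whose curvature vanishes on the contact
planes is determined by its restriction to them; see \cite{EG}. What we
offer as new is the argument of Section 3, which combines the table
(\ref{table}) with the identity (\ref{key}).

Section 2 states the theorem and puts its equations in matrix form.
Section 3, the main section, constructs the connection and proves that
it is unique. Section 4 passes to the bundle of frames and completes the
proof. Section 5, which the proof does not use, recovers $w_1$, $w_2$
and the Fefferman metrics from the construction.

{\it Conventions and notation}

Everything is real and smooth. As in \cite{NS}, the letter $i$ stands
for a fixed nonzero {\it real} number, and a barred symbol is
independent of the unbarred one. Subscripts $x,y,p$ on functions are
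partial derivatives, $Dk_p$ means $D(k_p)$, and
$\nabla_x,\nabla_y,\nabla_p$ are covariant derivatives along
$\partial_x,\partial_y,\partial_p$. Pullbacks by bundle projections are
not written.

\section{The equivalence problem for second order ODEs}

Let $Q$ be defined on an open set $N$ of the $(x,y,p)$ space. The
equation $y''=Q$ is encoded in the forms
$$
\lambda=-i(\der y-p\,\der x),\qquad \mu=\der p-Q\,\der x,\qquad
\bar\mu=\der x .
$$
The common kernel of $\lambda,\bar\mu$ is the direction of $\partial_p$,
and that of $\lambda,\mu$ is the direction of $D$. A {\it point
equivalence} of two equations is a diffeomorphism $N\to\tilde N$ which
takes each of these two directions to its counterpart. Such a map
preserves the contact planes and the fibres over the $(x,y)$ plane.
Locally it is therefore the prolongation of a diffeomorphism of the
plane that takes solutions to solutions.

\begin{definition}
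A {\rm Cartan coframe} of the equation $y''=Q$ is a coframe
$\theta^1$, $\theta^2$, $\theta^3$, $\Om_2$, $\bOm_2$, $\Om_3$,
$\bOm_3$, $\Om_4$ on an 8-dimensional manifold $P$ with a submersion
$P\to N$, such that
\begin{equation}\label{theta}
\theta^1=b\mu+c\lambda,\qquad \theta^2=\bar b\bar\mu+\bar c\lambda,
\qquad \theta^3=a\lambda,\qquad ab\bar b\neq0,
\end{equation}
and
\begin{equation}\label{sys}
\begin{aligned}
\der\theta^1&=\Om_2\dz\theta^1+\Om_3\dz\theta^3,\\
\der\theta^2&=\bOm_2\dz\theta^2+\bOm_3\dz\theta^3,\\
\der\theta^3&=i\theta^1\dz\theta^2+(\Om_2+\bOm_2)\dz\theta^3,\\
\der\Om_2&=2i\theta^1\dz\bOm_3+i\theta^2\dz\Om_3+\Om_4\dz\theta^3,\\
\der\bOm_2&=-2i\theta^2\dz\Om_3-i\theta^1\dz\bOm_3+\Om_4\dz\theta^3,\\
\der\Om_3&=\Om_4\dz\theta^1+\Om_3\dz\bOm_2+\cR\,\theta^2\dz\theta^3,\\
\der\bOm_3&=\Om_4\dz\theta^2+\bOm_3\dz\Om_2+\bR\,\theta^1\dz\theta^3,\\
\der\Om_4&=i\Om_3\dz\bOm_3+\Om_4\dz(\Om_2+\bOm_2)
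+\bS\,\theta^1\dz\theta^3+\cS\,\theta^2\dz\theta^3,
\end{aligned}
\end{equation}
for some functions $a,b,\bar b,c,\bar c,\cR,\bR,\cS,\bS$ on $P$.
\end{definition}

Let $H\subset{\bf SL}(3,{\bf R})$ be the 5-dimensional group of upper
triangular matrices. The following is Theorem 2 of \cite{NS}, with the
meaning of uniqueness spelled out.

\begin{theorem}\label{main}
Each equation $y''=Q(x,y,y')$ has a Cartan coframe on a principal
$H$-bundle $P\to N$ with the following properties.
\begin{itemize}
\item[(i)] If $P'\to N$ carries any Cartan coframe of the same equation,
then exactly one map $P'\to P$ over $N$ pulls the coframe of $P$ back to
that of $P'$. This map is a local diffeomorphism and matches the
functions $\cR,\bR,\cS,\bS$.
\item[(ii)] A point equivalence $N\to\tilde N$ lifts to a unique coframe
preserving diffeomorphism $P\to\tilde P$. Conversely, a coframe
preserving diffeomorphism between open subsets of $P$ and $\tilde P$
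locally covers a point equivalence.
\item[(iii)] There are functions $\cR_j,\bR_j,\cS_j,\bS_j$ on $P$ such
that
\begin{align}
&\begin{aligned}
\der\cR&=-\cR(\Om_2+3\bOm_2)-\cS\theta^1+\cR_2\theta^2+\cR_3\theta^3,\\
\der\bR&=-\bR(\bOm_2+3\Om_2)-\bS\theta^2+\bR_2\theta^1+\bR_3\theta^3,
\end{aligned}\label{dR}\\[1ex]
&\begin{aligned}
\der\cS&=-\cS(2\Om_2+3\bOm_2)-i\cR\bOm_3
+\cS_1\theta^1+\cS_2\theta^2+\cS_3\theta^3,\\
\der\bS&=-\bS(2\bOm_2+3\Om_2)+i\bR\Om_3
+\bS_2\theta^1+\bS_1\theta^2+\bS_3\theta^3,
\end{aligned}\label{dS}
\end{align}
and $\cS_1=\bS_1$.
\end{itemize}
\end{theorem}

To give the eight forms is the same as to give a traceless matrix of
1-forms\footnote{The arrangement differs from that of \cite{NS} by the
symmetry of (\ref{sys}) which exchanges $\theta^1$ with $\theta^2$,
barred symbols with unbarred ones and $i$ with $-i$, followed by a
constant diagonal conjugation.}
\begin{equation}\label{omega}
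\om=\begin{pmatrix}
\frac13(\Om_2+2\bOm_2)&-i\Om_3&-\Om_4\\[.5ex]
\theta^2&\frac13(\Om_2-\bOm_2)&-\bOm_3\\[.5ex]
\theta^3&-i\theta^1&-\frac13(2\Om_2+\bOm_2)
\end{pmatrix}.
\end{equation}
With $\Om=\der\om+\om\dz\om$, the system (\ref{sys}) is the matrix
equation
\begin{equation}\label{curv}
\Om=-\begin{pmatrix}0&i\cR&\cS\\0&0&0\\0&0&0\end{pmatrix}
\theta^2\dz\theta^3
-\begin{pmatrix}0&0&\bS\\0&0&\bR\\0&0&0\end{pmatrix}
\theta^1\dz\theta^3 .
\end{equation}
We first solve (\ref{theta}) and (\ref{curv}) on $N$ itself.

\section{The normal connection of a second order ODE}

Let $T\to N$ be a vector bundle of rank 3, with a volume form and with
subbundles $T_1\subset T_2$ of ranks 1 and 2. For a connection $\nabla$
on $T$ write
$K(\xi,\eta)=[\nabla_\xi,\nabla_\eta]-\nabla_{[\xi,\eta]}$. We say that
$\nabla_\xi$ preserves $T_j$ if it sends all sections of $T_j$ into
$T_j$.

\begin{definition}\label{normal}
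The connection $\nabla$ is {\rm normal} if the volume form is parallel
and, for every tangent vector $\xi$,
\begin{itemize}
\item[(N1)] $\nabla_\xi$ preserves $T_1$ iff $\xi$ is a multiple of
$\partial_p$, and preserves $T_2$ iff $\xi$ is a multiple of $D$;
\item[(N2)] $K(\partial_p,D)=0$;
\item[(N3)] $K(D,\xi)$ kills $T_1$ and has values in $T_1$, while
$K(\partial_p,\xi)$ kills $T_2$ and has values in $T_2$.
\end{itemize}
\end{definition}

This restates (\ref{theta}) and (\ref{curv}) without a frame. Indeed,
call a frame $(e_1,e_2,e_3)$ {\it adapted} if it has volume 1,
$e_1\in T_1$ and $e_2\in T_2$. In such a frame write
$\nabla e_j=\sum_l e_l\,\om^l{}_j$. The volume form is parallel iff
$\om$ is traceless, and then we name its entries as in (\ref{omega}).
Condition (N1) says that $\theta^2,\theta^3$ have the same span as
$\bar\mu,\lambda$, and that $\theta^1,\theta^3$ have the same span as
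$\mu,\lambda$. This is (\ref{theta}). Given this, (N2) says that $\Om$
has no $\theta^1\dz\theta^2$ term, and (N3) says that the other two
terms have the form (\ref{curv}).

We shall use the vector field $X=\partial_x+p\partial_y$. Thus
$D=X+Q\partial_p$ and $[\partial_p,X]=\partial_y$, while $\partial_y$
commutes with $\partial_p$ and $X$.

\begin{proposition}\label{prop}
Each equation $y''=Q$ has a normal connection. Between any two there is
exactly one bundle isomorphism over $N$ that respects the subbundles,
the volume forms and the connections. In a suitable adapted frame
$(e,u,v)$ the normal connection is
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|ccc}
&e&u&v\\ \hline
\nabla_p&0&v&0\\
\nabla_X&u&z&\frac12\nabla_pz\\
\nabla_y&v&\frac12\nabla_pz&\frac12\nabla_p^2z
\end{array}
\qquad\quad z=me+ku-Qv,
\end{equation}
where
\begin{equation}\label{km}
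k=\tfrac13Q_p,\qquad m=Q_y+2k^2-Dk .
\end{equation}
\end{proposition}

The first row of the table determines $\nabla_p$, and gives
\begin{equation}\label{zp}
\begin{aligned}
\nabla_pz&=m_pe+k_pu+(k-Q_p)v,\\
\nabla_p^2z&=m_{pp}e+k_{pp}u+(2k_p-Q_{pp})v,\\
\nabla_p^3z&=m_{ppp}e+k_{ppp}u+(3k_{pp}-Q_{ppp})v .
\end{aligned}
\end{equation}
So the table defines a connection for any two functions $k$ and $m$. The
proof of the proposition has two steps.

{\it Step 1. Every normal connection has the form (\ref{table}) for some
$k$ and $m$.}

If $e$ is a nonvanishing local section of $T_1$, then
$(e,\nabla_xe,\nabla_ye)$ is a frame by (N1). Replacing $e$ by $fe$
multiplies its volume by $f^3$. Hence there is exactly one section $e$
of $T_1$ for which this volume is 1.

By (N2) and (N3) the whole curvature kills $e$. By (N1),
$\nabla_pe=he$ for some function $h$. Therefore
$\nabla_p\nabla_xe=\nabla_x(he)=h\nabla_xe+h_xe$, and likewise with $y$
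in place of $x$. Differentiating the volume with respect to $p$ now
gives $3h=0$. So $\nabla_p$ kills $e$, $\nabla_xe$ and $\nabla_ye$. Put
$$
u=\nabla_Xe=\nabla_xe+p\nabla_ye,\qquad v=\nabla_ye .
$$
The first row and the first column of the table follow.

Since $\nabla_D$ preserves $T_2$, the section $u=\nabla_De$ lies in
$T_2$, so the frame $(e,u,v)$ is adapted. For the same reason
$\nabla_Du=me+ku$ for some functions $k$ and $m$, that is,
$\nabla_Xu=z$. The relation $K(X,\partial_y)e=0$ reads
$\nabla_Xv=\nabla_yu$. Condition (N2) reads
\begin{equation}\label{comm}
[\nabla_p,\nabla_X]=\nabla_y .
\end{equation}
Applied to $u$ it gives $\nabla_pz=\nabla_Xv+\nabla_yu$, so both terms
on the right equal $\frac12\nabla_pz$. Applied to $v$ it gives
$\nabla_yv=\frac12\nabla_p^2z$. This completes the table.

{\it Step 2. The connection (\ref{table}), with $(e,u,v)$ declared
adapted, is normal iff (\ref{km}) holds.}

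By (\ref{zp}), the connection matrices along $\partial_p$, $X$ and
$\partial_y$ have traces $0$, $\frac12(3k-Q_p)$ and
$\frac12(3k-Q_p)_p$. So the volume form is parallel iff $k=\frac13Q_p$,
which we assume from now on. The entries below the diagonal are then
\begin{equation}\label{lower}
\om^2{}_1=\der x,\qquad \om^3{}_1=\tau,\qquad \om^3{}_2=\mu-k\tau,
\qquad\text{where }\tau=\der y-p\,\der x,
\end{equation}
so (N1) holds. The operator $[\nabla_p,\nabla_X]$ sends $e,u,v$ to $v$,
$\frac12\nabla_pz$, $\frac12\nabla_p^2z$, which is the last row of the
table. So (\ref{comm}), and hence (N2), holds.

It now suffices to check (N3) for $\xi=\partial_y$. For
$C=K(\partial_p,\partial_y)=[\nabla_p,\nabla_y]$ the table gives
\begin{equation}\label{C}
Ce=Cu=0,\qquad Cv=\tfrac12\nabla_p^3z=\tfrac12(m_{ppp}e+k_{ppp}u),
\end{equation}
as (N3) requires. There remains
$$
M=K(D,\partial_y)=[\nabla_X,\nabla_y]+QC .
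$$
We have $Me=\nabla_Xv-\nabla_yu=0$, and must decide when $Mu$ and $Mv$
lie in $T_1$. By (\ref{comm}) and the Jacobi identity,
$$
[\nabla_p,M-QC]=[\nabla_p,[\nabla_X,\nabla_y]]=[\nabla_X,C].
$$
Apply this to $u$. Since $Cu=0$ and $\nabla_pu=v$, the left side gives
$\nabla_p(Mu)-Mv+QCv$. The right side gives $-Cz=QCv$. Hence
\begin{equation}\label{key}
Mv=\nabla_p(Mu).
\end{equation}
Write $Mu=\alpha e+\beta u+\gamma v$. Then
$Mv=\alpha_pe+\beta_pu+(\beta+\gamma_p)v$. The trace of $M$ vanishes
because the volume form is parallel, so $2\beta+\gamma_p=0$. Thus
$\gamma=0$ forces $\beta=0$, and {\it $M$ has values in $T_1$ iff
$\gamma=0$}.

To find $\gamma$ we calculate modulo $T_2$, which $\nabla_D$ preserves.
We have $\nabla_Dv=\nabla_yu\equiv-kv$ and
$[D,\partial_y]=-Q_y\partial_p$, so
\begin{equation}\label{Mu}
\begin{aligned}
Mu&=\nabla_D\nabla_yu-\nabla_y(me+ku)+Q_yv\\
&\equiv(k^2-Dk)v-(m-k^2)v+Q_yv .
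\end{aligned}
\end{equation}
Hence $\gamma=Q_y+2k^2-Dk-m$, and Step 2 is proved.

Step 2 gives existence. By the two steps together, any two normal
connections have the same table in the frames of Step 1, so matching
these frames gives an isomorphism. It is the only one, since an
isomorphism must respect the normalized section $e$, and therefore also
$u$ and $v$. This proves Proposition \ref{prop}.

{\bf Remark} The functions $k$ and $m$ have a simple meaning. The
linearization of the ODE along its solutions is the operator
$L=D^2-Q_pD-Q_y$, and a Wronskian $W$ of $L$ satisfies $DW=Q_pW$.
Formulae (\ref{km}) say that
$D^2-kD-m=W^{-1/3}\circ L\circ W^{1/3}$.

\section{The Cartan bundle}

We now deduce Theorem \ref{main}.

{\it Existence.} Let $P$ be the principal $H$-bundle of adapted frames
of the normal connection. Let $A$ be the matrix of this connection in
the frame $(e,u,v)$. Writing a general adapted frame as $(e,u,v)g$
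identifies $P$ with $N\times H$, and the connection form on $P$ is
\begin{equation}\label{lift}
\om=g^{-1}Ag+g^{-1}\der g .
\end{equation}
Its entries below the diagonal and its curvature are horizontal, that
is, they are annihilated by vectors tangent to the fibres. Its pullback
by any section of $P$ is the matrix of $\nabla$ in an adapted frame, and
so satisfies (\ref{theta}) and (\ref{curv}). A section passes through
each point, so (\ref{theta}) and (\ref{curv}) hold on $P$. A vector
killed by $\om$ is tangent to a fibre by (\ref{theta}), and is then zero
by (\ref{lift}). Thus (\ref{omega}) defines a Cartan coframe.

{\it Proof of (i).} Let $\om'$ be the matrix of a Cartan coframe on
$P'$, and $\Om'$ its curvature. Near a given point write
$P'=U\times B$, where $U\subset N$ is open, $B\subset{\bf R}^5$ is a
ball centred at $0$, and the point lies on the slice $U\times\{0\}$. On
each fibre the forms $\theta^j$ vanish. There $\om'$ has values in the
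Lie algebra of $H$ and satisfies $\der\om'+\om'\dz\om'=0$. By the
Frobenius theorem, such a form on a ball equals $g^{-1}\der g$ for a
unique map $g$ into $H$ with $g(0)=1$. This map is found by solving a
linear ODE along rays, so it depends smoothly on the fibre. We obtain
$g:U\times B\to H$, and define $A'$ by
$$
\om'=g^{-1}A'g+g^{-1}\der g .
$$
Both $A'$ and $\der A'=g\Om'g^{-1}-A'\dz A'$ are horizontal. Hence $A'$
is the pullback of a form on $U$, namely of the restriction of $\om'$ to
the slice. That restriction satisfies (\ref{theta}) and (\ref{curv}), so
it defines a normal connection on $U\times{\bf R}^3$. By Proposition
\ref{prop}, exactly one adapted frame $s$ of $T$ over $U$ has connection
matrix $A'$. The map $F=sg:U\times B\to P$ satisfies $F^*\om=\om'$.

Any map over $N$ with this property restricts on the slice to an adapted
frame with matrix $A'$, and so equals $s$ there. Every point lies on
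such a slice, in an arbitrarily small neighbourhood. The local maps are
therefore unique, and they fit together to a unique $F:P'\to P$. It
pulls a coframe back to a coframe, so it is a local diffeomorphism. It
matches $\cR,\bR,\cS,\bS$ by (\ref{curv}).

{\it Proof of (ii).} Definition \ref{normal} involves the equation only
through the directions of $\partial_p$ and $D$. A point equivalence
therefore pulls a normal connection back to a normal connection. The
isomorphism of Proposition \ref{prop} then lifts it to the bundles of
adapted frames, preserving $\om$. The lift is unique by (i). Conversely,
a coframe preserving diffeomorphism respects the foliation
$\theta^1=\theta^2=\theta^3=0$ by fibres, so it locally covers a
diffeomorphism of the bases. By (\ref{theta}) the latter respects the
spans of $\lambda,\bar\mu$ and of $\lambda,\mu$. It is thus a point
equivalence.

{\it Proof of (iii).} The first three equations of (\ref{sys}) give
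\begin{align*}
\der(\theta^2\dz\theta^3)&=(\Om_2+2\bOm_2)\dz\theta^2\dz\theta^3,\\
\der(\theta^1\dz\theta^3)&=(\bOm_2+2\Om_2)\dz\theta^1\dz\theta^3 .
\end{align*}
With these, the $(1,2)$, $(2,3)$ and $(1,3)$ entries of the Bianchi
identity $\der\Om=\Om\dz\om-\om\dz\Om$ read
\begin{align*}
\bigl(\der\cR+\cR(\Om_2+3\bOm_2)+\cS\theta^1\bigr)
\dz\theta^2\dz\theta^3&=0,\\
\bigl(\der\bR+\bR(\bOm_2+3\Om_2)+\bS\theta^2\bigr)
\dz\theta^1\dz\theta^3&=0,\\
\sigma\dz\theta^2\dz\theta^3+\bar\sigma\dz\theta^1\dz\theta^3&=0,
\end{align*}
where
$$
\sigma=\der\cS+\cS(2\Om_2+3\bOm_2)+i\cR\bOm_3,\qquad
\bar\sigma=\der\bS+\bS(2\bOm_2+3\Om_2)-i\bR\Om_3 .
$$
The first two equations are (\ref{dR}). Multiplying the third by
$\theta^1$ and by $\theta^2$ shows that $\sigma$ and $\bar\sigma$ are
combinations of $\theta^1,\theta^2,\theta^3$, which is (\ref{dS}). The
third equation then becomes
$(\cS_1-\bS_1)\,\theta^1\dz\theta^2\dz\theta^3=0$. This completes the
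proof of Theorem \ref{main}.

\section{Relative invariants and Fefferman metrics}

The proof did not require the value of $\alpha$. We calculate it now in
order to identify $\cR$. Substituting
$\nabla_yu=\nabla_Dv=\frac12m_pe+\frac12k_pu-kv$ in the first line of
(\ref{Mu}) and taking the coefficient of $e$, we get
$$
2\alpha=Dm_p+k_pm-2km_p-2m_y .
$$
From (\ref{km}), $[\partial_p,D]=\partial_y+3k\partial_p$ and
$[\partial_y,D]=Q_y\partial_p$ we have
$$
m_p=2k_y+kk_p-Dk_p,\qquad m_y=Q_{yy}+4kk_y-Dk_y-Q_yk_p .
$$
Therefore
$$
2\alpha=-D^2k_p+4Dk_y+3kDk_p-12kk_y+3Q_yk_p-2Q_{yy}=-\tfrac13w_1 .
$$
By (\ref{lower}), the curvature in the frame $(e,u,v)$ is
$M\theta^2\dz\theta^3-iC\theta^1\dz\theta^3$. Comparison with
(\ref{curv}) and (\ref{C}) shows that on the section $g=1$ of $P$
$$
\cR=\frac{w_1}{6i},\qquad \bR=\frac{iw_2}{6} .
$$
These are the values given in \cite{NS}.

{\bf Example} If $Q$ does not depend on $p$, then $k=0$, $m=Q_y$ and
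$\alpha=-Q_{yy}$. For the equation $y''=a/y^3$ with constant $a$,
considered in \cite{NS}, this gives $w_1=72a/y^5$ and $w_2=0$.

The Fefferman metrics of \cite{NS} come from the symmetric form
$$
G=2\theta^1\theta^2+\frac{2}{3i}\theta^3(\Om_2-\bOm_2)
$$
on $P$, which is point invariant by Theorem \ref{main}. By
(\ref{omega}), $-\frac i2G=\om^3{}_2\om^2{}_1-\om^3{}_1\om^2{}_2$. This
is the $(3,1)$ entry of the matrix $\om^2$, formed with symmetric
products. Now $\om=g^{-1}(A+\der g\,g^{-1})g$, and this conjugation
multiplies a $(3,1)$ entry by $g_{11}/g_{33}$. Using (\ref{lower}) and
$A^2{}_2=k\,\der x+\frac12k_p\tau$, and putting $t=\log|g_{22}|$, we
find
$$
-\frac i2\,G=\frac{g_{11}}{g_{33}}
\Bigl[(\der p-Q\,\der x)\,\der x
-\tau\bigl(\der t+\tfrac23Q_p\,\der x+\tfrac16Q_{pp}\,\tau\bigr)\Bigr].
$$
Up to scale, $G$ therefore descends to the space with coordinates
$(x,y,p,t)$, where it is the split signature metric of \cite{NS}. The
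results of \cite{NS} on its Weyl curvature are derived there from the
equations of Theorem \ref{main}, and we do not repeat them.

\end{document}
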